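\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ft}{\mathfrak t}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\Ch}{\mathcal C}
\newcommand{\Hi}{\mathcal H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Singular orbits and exact localization of the equivariant spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let a compact Lie group act isometrically on a closed, connected Riemannian manifold $M$. The eigenvalues of the Laplacian $\Delta$, together with the representations on its eigenspaces, form the equivariant spectrum of $M$. The contribution of the singular orbits to this spectrum has been studied by means of heat expansions \cite{donnelly,bruening-heintze}, and by Ramacher's desingularization of oscillatory integrals with the moment map as phase \cite{ramacher09,ramacher16}. The resulting coefficients are integrals of local quantities, such as the volumes of fixed point sets used in the inverse problem for toric manifolds \cite{dgs}. In equivariant cohomology and index theory, on the other hand, fixed point sets enter through exact localization and wall-crossing formulas \cite{duistermaat-heckman,atiyah-bott,paradan}.

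We shall show that for polar torus actions there is an exact formula for the Laplace spectrum itself. This class contains all toric K\"ahler manifolds and all closed hypersurfaces of revolution. The metric is only assumed to be smooth, and neither genericity nor separation of variables is required. In the simplest case, the circle acts with fixed point set $F$, and the metric on $M\setminus F$ has the form $g_0+f^2d\theta^2$. The restrictions $\Delta_k$ of $\Delta$ to the functions of weight $k\geq0$ are then conjugate to members of a family $A_k$, $k\in\C$. We prove that all spectra $\Spec A_k$ are determined by the equivariant spectrum, and that
\begin{equation}\label{eq:intro}
\Spec A_{-1}=\Spec \Delta_{-1}\ \sqcup\ \Spec \J ,
\end{equation}
where $\J$ is the Jacobi operator of the minimal submanifold $F$. Thus \emph{the equivariant spectrum determines every eigenvalue of the Jacobi operator of the fixed point set, and in particular its Morse index and nullity}. The heat coefficients do not determine the index, see Remark \ref{rmk:nonlocal}.

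For a general polar torus action, the isotypic heat trace extends from each chamber of weights to an entire function. Outside the chamber, this function differs from the true heat trace by the heat traces of explicit operators on the singular strata (Theorem \ref{thm:main}). For non-polar actions we do not obtain an exact formula, but we show that all heat coefficients of $\J$ are still determined (Theorem \ref{thm:general}).

Several ingredients have predecessors. Complex angular momenta are an established tool in separable inverse problems, see \cite{dkn}. Passing to spaces of high regularity in order to continue a resolvent is due to Vasy \cite{vasy} and Warnick \cite{warnick}, and the $A_k$ are Kimura operators, studied for non-negative weights in \cite{epstein-mazzeo}. Differential operators on the boundary occur as residues of asymptotically hyperbolic scattering matrices, and enter the count of scattering poles \cite{graham-zworski,guillarmou}. For symmetric black holes, related effects at integer frequencies are known as pole-skipping and edge modes \cite{bdv,glp}. To our knowledge, neither the localization formula nor its inverse spectral consequences have been obtained before.

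\section{Polar actions and the reduced Laplacian}\label{sec:2}

Let $n=\dim M$, and let a torus $T$ with Lie algebra $\ft$ act effectively and isometrically on $M$. A \emph{weight} is an element $k\in\ft^\ast$ for which $\chi_k(\exp X)=e^{i\langle k,X\rangle}$ defines a character of $T$. We put
\[
C^\infty(M)_k=\{f\in C^\infty(M): f(gm)=\chi_k(g)f(m)\},\qquad \E=C^\infty(M)_0,
\]
and write $\Delta_k$ for the restriction of $\Delta\geq0$ to $C^\infty(M)_k$. Spectra are always counted with multiplicity. Two $T$-manifolds are \emph{equivariantly isospectral} if their spectra $\Spec\Delta_k$ agree for every weight $k$.

Assume that the action is \emph{polar}, that is, there is a closed, connected submanifold $\Sigma$, called a section, which meets every orbit, and always orthogonally. By Palais--Terng \cite{palais-terng}, $\Sigma$ is totally geodesic, and its dimension is the codimension of a principal orbit. Moreover, for $p\in\Sigma$ the slice representation of the isotropy group $H$ of $p$ is polar, with section $T_p\Sigma$.

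Write the slice as $\C^r\oplus\R^d$, with coordinates $(z,y)$, where the identity component $H^0$ acts trivially on $\R^d$, and with non-zero weights $w_1,\dots,w_r$ on $\C^r$. We may assume that the section contains a regular point $v$ with positive $z$-coordinates $v_j$. The section is the normal space to the orbit through $v$, namely
\[
\R^r\oplus\R^d\oplus\Big\{ib:\ b\in\R^r,\ \sum b_jv_jw_j=0\Big\}.
\]
It is also orthogonal to the orbits through all points of $\R^r$, which forces $b=0$. Hence the $w_j$ are linearly independent. By effectiveness, $H^0$ is the standard torus acting on $\C^r$, and $T_p\Sigma=\R^r\oplus\R^d$. We identify a small ball $B$ in the slice with its image under $\exp_p$.

Let $\nu_1,\dots,\nu_L\in\ft$ be generators, of least period $2\pi$, of the distinct circles in $T$ having a fixed component of codimension two. Let $F_i$ be the union of these components for the $i$-th circle. Near $p$, the $F_i$ are given by the equations $z_j=0$. Thus they intersect transversally, and $M^\circ=M\setminus\bigcup F_i$ is the connected set of points with finite isotropy. The components of $\ft^\ast\setminus\bigcup\nu_i^\perp$ are called \emph{chambers}.

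Fix a component $\Sigma^\circ$ of $\Sigma\cap M^\circ$, and let $\Gamma\subset T$ be its stabilizer. The action map $T\times\Sigma^\circ\to M^\circ$ is a proper local diffeomorphism. Two translates of $\Sigma$ through a point of $M^\circ$ have the same tangent space there, and therefore coincide. Consequently $\Gamma$ is finite, and
\begin{equation}\label{eq:cover}
M^\circ=T\times_\Gamma\Sigma^\circ .
\end{equation}
\emph{Until the end of Section \ref{sec:5} we assume that $\Gamma$ is trivial.} The general case will be reduced to this one in Section \ref{sec:7}. The action on $M^\circ$ is now free. Furthermore $H=H^0$, because every coset of $H^0$ in $H$ contains an element acting trivially on $\C^r$, and such an element fixes a point of $M^\circ$. A neighborhood of the orbit through $p$ is thus $T'\times B$, where $T=H\times T'$.

Choose $x_i\in\E$ equal to the squared distance from $F_i$ near $F_i$, and positive off $F_i$. Put $x^{a/2}=\prod x_i^{a_i/2}$ for $a\in\C^L$, and $k_i=\langle k,\nu_i\rangle$. For a weight $k$, define $e_k(gm)=\chi_k(g)$, where $m\in\Sigma^\circ$.

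\begin{lemma}\label{lem:weight}
For every weight $k$, multiplication by $e_k\prod x_i^{|k_i|/2}$ is a bijection $\E\to C^\infty(M)_k$.
\end{lemma}

\begin{proof}
It suffices to work on $B$, where we number the $F_j$ so that $\exp(\theta\nu_j)$ multiplies $z_j$ by $e^{i\theta}$. Put $s_j=|z_j|^2$. Apply Taylor's formula and Whitney's theorem on even functions on $\R^r\oplus\R^d$. It follows that the smooth functions of $H$-weight $(k_1,\dots,k_r)$ are the products of the monomial $\prod(z_j/|z_j|)^{k_j}s_j^{|k_j|/2}$ with the smooth functions of $(s,y)$. In particular, $x_j/s_j$ is smooth and positive. The differential of $e_k$ vanishes on vectors orthogonal to the orbits, so that $e_k$ is constant on $B\cap(\R_{>0}^r\times\R^d)$. Hence $e_k$ is a constant multiple of $\prod(z_j/|z_j|)^{k_j}$ on $B$.
\end{proof}

For $m\in M^\circ$, the metric on the orbit through $m$ induces a quadratic form $k\mapsto V_k(m)$ on $\ft^\ast$, which we extend holomorphically to $\ft^\ast_\C$. For a weight $k$, the field $e_k^{-1}\nabla e_k$ is a combination of fundamental vector fields with invariant coefficients, and is therefore divergence free. For invariant $u$ this gives $\Delta(e_ku)=e_k(\Delta+V_k)u$ on $M^\circ$.

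Given $k\in\ft^\ast_\C$ and a sign vector $\epsilon\in\{\pm1\}^L$, we put $a_i=\epsilon_ik_i$, and define on invariant functions
\begin{equation}\label{eq:A}
A_k^\epsilon=x^{-a/2}(\Delta+V_k)\,x^{a/2}=\Delta-\sum_{i=1}^La_iY_i+U_k^\epsilon,\qquad Y_i=\nabla\log x_i .
\end{equation}
Here $U_k^\epsilon=A_k^\epsilon1$ is a polynomial in $k$, whose coefficients are a priori defined on $M^\circ$. In fact they belong to $\E$. Indeed, fix $p\in M$. The $\nu_i$ with $p\in F_i$ are linearly independent, so the weights satisfying $a_i\geq0$ for these $i$ are Zariski dense. For each such weight, $U_k^\epsilon$ is smooth near $p$ by Lemma \ref{lem:weight}. Similarly $Y_i\E\subset\E$, because $\langle dx_i,df\rangle$ is invariant and vanishes on $F_i$ for $f\in\E$. Thus $A_k^\epsilon$ acts on $\E$.

If $\epsilon_i$ is the sign of $\nu_i$ on a chamber $\Ch$, we write $A_k^\Ch$ for $A^\epsilon_k$. By Lemma \ref{lem:weight},
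\begin{equation}\label{eq:phys}
\Spec A_k^\Ch=\Spec\Delta_k\qquad\text{for all weights }k\in\overline\Ch .
\end{equation}

\section{Continuation in the weight. The first fundamental theorem}

The singular vector fields $Y_i$ cost two derivatives, so that $A_k^\epsilon-\Delta$ is not of lower order. Its relative bound, however, tends to zero as the regularity increases. Let $\Hi_l$ be the space of invariant functions in $H^{2l}(M)$, with the norm $\|f\|_l=\|(1+\Delta)^lf\|_{L^2}$.

\begin{lemma}\label{lem:hardy}
For every integer $l\geq1$ there is a constant $C_l$ such that
\[
\|Y_if\|_l\leq\frac5l\,\|f\|_{l+1}+C_l\|f\|_l,\qquad f\in\E .
\]
\end{lemma}

\begin{proof}
We begin with a Euclidean estimate. Let $\Delta_0$ be the flat Laplacian on $\C^r\oplus\R^d$. Let $f$ be a test function which is radial in $z_1$, and put $h=\partial_{s_1}f$. Then
\begin{equation}\label{eq:hardy}
\|(1+\Delta_0)^bh\|_{L^2}\leq\frac1{4b+2}\|(1+\Delta_0)^{b+1}f\|_{L^2},\qquad b\geq0 .
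\end{equation}
To see this, write the dual variables as $\xi=(\xi',\xi'')$, with $\xi'\in\R^2$ dual to $z_1$. For fixed $\xi''$, the Fourier transforms $\hat f$ and $\hat h$ are functions of $\sigma=1+|\xi|^2\geq\sigma_0=1+|\xi''|^2$, and $d\xi'$ corresponds to $\pi\,d\sigma$. The identity $\nabla_{z_1}f=2z_1h$ gives $\partial_\sigma\hat h=\hat f/4$. We integrate by parts and drop a non-positive boundary term to obtain
\[
(2b+1)\int_{\sigma_0}^\infty\sigma^{2b}|\hat h|^2d\sigma\leq\frac12\int_{\sigma_0}^\infty\sigma^{2b+1}|\hat h||\hat f|\,d\sigma .
\]
Now \eqref{eq:hardy} follows from the Cauchy--Schwarz inequality.

Away from $F_i$, the field $Y_i$ is smooth. Let $p\in F_i$, and let $F_i$ be given by $z_1=0$. The invariant function $\langle ds_1,ds_j\rangle$ is divisible by $s_1s_j$ for $j\neq1$, and $\langle ds_1,dy_j\rangle$ is divisible by $s_1$. Since $s_j\partial_{s_j}$ is a smooth vector field, on invariant functions we have
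\[
Y_i=c\,\partial_{s_1}+\text{a smooth vector field},\qquad c=|ds_1|^2/s_1,\quad c(p)=4 .
\]
In particular, \eqref{eq:hardy} with $b=l-1/2$ gives $\|Y_if\|_{H^{2l-1}}\leq C\|f\|_{H^{2l+1}}$ on $\E$.

On $T'$-invariant functions, $\Delta$ acts as an operator on $B$ whose principal part at the origin is $\Delta_0$. We normalize the Lebesgue measure so that it agrees at the origin with the push-forward of the Riemannian measure to $B$. If $B$ is sufficiently small, depending on $l$, then $|c|\leq5$ on $B$, and
\[
\big|\,\|f\|_j-\|(1+\Delta_0)^jf\|_{L^2}\big|\leq\tfrac12\|(1+\Delta_0)^jf\|_{L^2}+C\|f\|_{H^{2j-1}},\qquad j=l,\ l+1,
\]
for $f\in\E$ supported in $T'\times B$. Since $15/(4l+2)\leq4/l$, we obtain for such $f$
\begin{equation}\label{eq:local}
\|Y_if\|_l\leq\frac4l\|f\|_{l+1}+C\|f\|_{H^{2l+1}} .
\end{equation}
This also holds on tubes whose closures avoid $F_i$.

Cover $M$ by finitely many such tubes, and take subordinate real $\psi_\alpha\in\E$ with $\sum\psi_\alpha^2=1$. The commutators of $\psi_\alpha$ with $(1+\Delta)^lY_i$ and with $(1+\Delta)^{l+1}$ are bounded from invariant $H^{2l+1}$ to $L^2$. Applying \eqref{eq:local} to $\psi_\alpha f$ and taking the $\ell^2$-norm in $\alpha$, we obtain \eqref{eq:local} for all $f\in\E$, with the same leading constant. The lemma follows by interpolating the last term.
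\end{proof}

We say that an endomorphism $A$ of a complex vector space $E$ has \emph{discrete spectrum} if for every $\lambda\in\C$ there is an invariant decomposition $E=E_\lambda\oplus E^\lambda$ such that $E_\lambda$ is finite-dimensional, and $A-\lambda$ is nilpotent on $E_\lambda$ and bijective on $E^\lambda$. We then count $\lambda$ in $\Spec A$ with multiplicity $\dim E_\lambda$, and write $\tr e^{-tA}=\sum_{\lambda\in\Spec A}e^{-t\lambda}$.

\begin{theorem}\label{thm:I}
For every sign vector $\epsilon$ and every $k\in\ft_\C^\ast$, the operator $A_k^\epsilon$ has discrete spectrum on $\E$. For $t>0$, the sum $\tr e^{-tA_k^\epsilon}$ converges absolutely and is an entire function of $k$. As a function of $t$, it determines $\Spec A_k^\epsilon$.
\end{theorem}

\begin{proof}
Let $k$ range over a bounded open set, and write $A=A_k^\epsilon$. The operator $\Delta$ is self-adjoint and non-negative on $\Hi_l$, with domain $\Hi_{l+1}$. By Lemma \ref{lem:hardy}, for all sufficiently large $l$ one has
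\[
\|(A-\Delta)f\|_l\leq\tfrac14\|\Delta f\|_l+C_l'\|f\|_l .
\]
If $\lambda$ lies outside the sector $S=\{|\arg(\lambda+c)|<\pi/4\}$, then $|\mu-\lambda|\geq(\mu+c)/\sqrt2$ for all $\mu\geq0$. For large $c$ we thus have $\|(A-\Delta)(\Delta-\lambda)^{-1}\|\leq1/2$ there, and
\begin{equation}\label{eq:res}
(A-\lambda)^{-1}=(\Delta-\lambda)^{-1}\big(1+(A-\Delta)(\Delta-\lambda)^{-1}\big)^{-1}.
\end{equation}
Hence $A$, with domain $\Hi_{l+1}$, has compact resolvent on $\Hi_l$, and its spectrum lies in $S$.

Suppose that $f$ and $Af$ both lie in $\Hi_{l+1}$. For large $c'$, the operator $A+c'$ is bijective from $\Hi_{l+1}$ to $\Hi_l$, and from $\Hi_{l+2}$ to $\Hi_{l+1}$. Therefore $f\in\Hi_{l+2}$. By iteration, $f\in\Hi_{l+1}$ and $(A-\lambda)f\in\E$ imply $f\in\E$, for any $\lambda\in\C$. The generalized eigenfunctions are thus smooth, and the Riesz decompositions of $\Hi_l$ restrict to the required decompositions of $\E$.

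Fix an integer $N>n/2$. By Weyl's law, \eqref{eq:res} is holomorphic in $k$ with values in the Schatten class $\mathcal S_N$, and uniformly bounded in this class for $\lambda\notin S$. By Lidskii's theorem,
\[
\zeta(k,\lambda)=\tr(A-\lambda)^{-N}=\sum_{\mu\in\Spec A}(\mu-\lambda)^{-N},
\]
and the sum converges absolutely. Consequently $\tr e^{-tA}$ converges absolutely, and
\[
\tr e^{-tA}=\frac{(N-1)!}{2\pi i\,t^{N-1}}\int e^{-t\lambda}\zeta(k,\lambda)\,d\lambda,
\]
where the contour is the boundary of $S-1$, oriented clockwise. This is holomorphic in $k$. Conversely, $(N-1)!\,\zeta(k,\lambda)=\int_0^\infty t^{N-1}e^{\lambda t}\tr e^{-tA}\,dt$ for $\lambda<-c$, and the poles of the meromorphic function $\zeta(k,\cdot)$ give the spectrum with its multiplicities.
\end{proof}

\section{The singular strata. The second fundamental theorem}

We now compute $\Spec A_k^\Ch$ for weights outside $\overline\Ch$. Fix a weight $k$, and put $m_i=|k_i|$. For $K\subset\{i:k_i\neq0\}$, let $A_K$ be the operator \eqref{eq:A} with $a_i=-m_i$ for $i\in K$, and $a_i=m_i$ otherwise. Then $A_\emptyset$ is conjugate to $\Delta_k$, and by definition
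\begin{equation}\label{eq:inter}
A_K\,x_j^{m_j}=x_j^{m_j}A_{K\setminus\{j\}},\qquad j\in K .
\end{equation}
For $I\subset K$, the operator $A_K$ therefore induces an operator $A_{K,I}$ on
\[
\E_I=\E\Big/\sum_{i\in I}x_i^{m_i}\E .
\]
Put $F_I=\bigcap_{i\in I}F_i$. By Taylor's formula in the variables $s_i$ and a partition of unity, $\E_I$ is the space of invariant jets along $F_I$ of order less than $m_i$ in each $s_i$, $i\in I$. It vanishes if $F_I$ is empty. We define
\[
D_{I,k}=A_{I,I}.
\]
Locally, this is a square matrix of differential operators on $F_I/T$, of size $\prod_{i\in I}m_i$. Its coefficients are read off from \eqref{eq:A}, and involve only finitely many derivatives of the metric along $F_I$.

\begin{theorem}\label{thm:II}
The operators $D_{I,k}$ have discrete spectrum, and
\[
\Spec A_K=\Spec\Delta_k\ \sqcup\bigsqcup_{\emptyset\neq I\subset K}\Spec D_{I,k}.
\]
\end{theorem}

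\begin{proof}
Suppose that $A$ has discrete spectrum both on $E$ and on an invariant subspace $E'$. The spaces $E_\lambda$ and $E^\lambda$ are the kernel and the range of any high power of $A-\lambda$, and likewise for $E'$. Hence $E/E'=E_\lambda/E'_\lambda\oplus E^\lambda/E'^{\lambda}$. Thus $A$ has discrete spectrum on $E/E'$, and multiplicities add.

For $j\in K\setminus I$, consider the sequence
\[
0\longrightarrow(\E_I,A_{K\setminus\{j\},I})\xrightarrow{\ x_j^{m_j}\ }(\E_I,A_{K,I})\longrightarrow(\E_{I\cup\{j\}},A_{K,I\cup\{j\}})\longrightarrow0 .
\]
Its maps intertwine the operators by \eqref{eq:inter}. It is exact, because $x_j$ is non-zero on a dense subset of $F_I$, so that multiplication by $x_j$ is injective on jets. By Theorem \ref{thm:I} and induction on $|I|$, all $A_{K,I}$ have discrete spectrum, and
\[
\Spec A_{K,I}=\Spec A_{K\setminus\{j\},I}\ \sqcup\ \Spec A_{K,I\cup\{j\}} .
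\]
Starting from $A_{K,\emptyset}=A_K$, we apply this relation once for each $j\in K$.
\end{proof}

Next we identify the first of these operators. The following lemma does not require polarity. Let a circle act effectively and isometrically on $M$, and let $F$ be a union of fixed components of codimension two. Then $F$ is totally geodesic, and its normal bundle $NF$ is a Hermitian line bundle on which the circle acts by scalar multiplication. For a unit normal vector $v$, let $\kappa=\sum_aK(v,e_a)$ be the sum of the sectional curvatures over an orthonormal basis $\{e_a\}$ of $TF$. By invariance, $\kappa$ depends only on the base point. The second variation of the volume of $F$ is therefore given by the complex linear Jacobi operator
\[
\J=\nabla^\ast\nabla-\kappa\qquad\text{on }C^\infty(F,NF),
\]
whose multiplicities we count over $\C$. To a section $u$ of $NF$ we associate the function
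\[
\tilde u(\exp v)=u(y)/v,\qquad 0\neq v\in N_yF,
\]
defined on a punctured tubular neighborhood of $F$.

\begin{lemma}\label{lem:jacobi}
One has $\Delta\tilde u=\widetilde{\J u}+O(\rho)$, where $\rho$ is the distance from $F$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be the connection form on the unit normal bundle. By the Gauss lemma and invariance, the metric has the form
\[
d\rho^2+\rho^2\phi^2(\vartheta+\beta_\rho)^2+g_\rho,
\]
where $\beta_\rho$ is a one-form and $g_\rho$ a metric on $F$. Smooth invariant functions are smooth in $\rho^2$. Together with the Jacobi equation along normal geodesics, this gives
\[
\phi=1+\phi_1\rho^2+O(\rho^4),\qquad\beta_\rho=O(\rho^2),\qquad g_\rho=g_F+\rho^2g_1+O(\rho^4),\qquad\tr g_1=-\kappa .
\]
Functions of weight $-1$ are $\rho$-dependent sections of $NF$, and on them
\[
\Delta=-\partial_\rho^2-\big(\rho^{-1}+(2\phi_1-\kappa)\rho+O(\rho^3)\big)\partial_\rho+\rho^{-2}\phi^{-2}+\nabla^\ast\nabla+O(\rho^2),
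\]
the last term being a tangential operator. The function $\tilde u$ corresponds to $u/\rho$. When $\Delta$ is applied to it, the terms of order $\rho^{-3}$ cancel, and so do the two terms containing $\phi_1$. What remains is $(\nabla^\ast\nabla u-\kappa u)/\rho+O(\rho)$.
\end{proof}

We return to the torus action, and take $F=F_i$. We say that a section $u$ has weight $k$ if $\tilde u$ does; necessarily $k_i=-1$. Let $\J_{i,k}$ be the restriction of $\J$ to these sections.

\begin{proposition}\label{prop:jacobi}
If $k_i=-1$, then $D_{\{i\},k}$ is conjugate to $\J_{i,k}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:weight} and \eqref{eq:A}, the operator $D_{\{i\},k}$ is conjugate to the one induced by $\Delta$, acting off $F_i$, on $x_i^{-1}C^\infty(M)_k/C^\infty(M)_k$. In Fermi coordinates $(y,z)$ along $F_i$, one has $x_i=|z|^2$, and an element of $C^\infty(M)_k$ has the form $\bar z\,c(|z|^2,y)$ with $c$ smooth. After division by $x_i$, it equals $c(0,y)/z$ modulo smooth functions. Hence $u\mapsto\tilde u$, followed by an invariant cut-off, is a bijection from the sections of weight $k$ onto this quotient, and bounded functions represent zero. The assertion follows from Lemma \ref{lem:jacobi}.
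\end{proof}

\section{Uniqueness of the continuation}\label{sec:5}

An entire function is not determined by its values at lattice points, and Theorem \ref{thm:I} contains no growth estimate. We obtain uniqueness from a second continuation, which is confined to a half-plane but has polynomial growth.

\begin{proposition}\label{prop:unique}
Let $M$ and $M'$ be polar $T$-manifolds as above. Let $k$ be a weight lying in a chamber $\Ch$ of $M$ and in a chamber $\Ch'$ of $M'$. Suppose that $\Spec\Delta_{sk}=\Spec\Delta'_{sk}$ for all $s$ in a set of positive integers with $\sum1/s=\infty$. Then
\[
\Spec A^\Ch_{sk}=\Spec A'^{\,\Ch'}_{sk}\qquad\text{for all }s\in\C .
\]
\end{proposition}

\begin{proof}
Let $Q$ be the Hilbert space of invariant $u\in H^1(M)$ with
\[
\|u\|_Q^2=\int_M|du|^2+(V_k+1)|u|^2<\infty .
\]
For $\Re s>2$, let $H_s:Q\to Q^\ast$ be given by the form $\int_Ms^{-1}|du|^2+sV_k|u|^2$. For $\tau\geq1$ one has $\Re\langle(H_s+\tau)u,u\rangle\geq|s|^{-2}\|u\|_Q^2$. By the Lax--Milgram lemma, $(H_s+\tau)^{-1}:Q^\ast\to Q$ is holomorphic in $s$, with norm at most $|s|^2$. The inclusion of $Q$ into $L^2(M)$ factors through $H^1(M)$, and hence belongs to $\mathcal S_{2N}$ for $N>n/2$. Taking the trace on invariant $L^2$-functions, we obtain a holomorphic function
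\[
f_\tau(s)=\tr(H_s+\tau)^{-N},\qquad|f_\tau(s)|\leq C|s|^{2N},\qquad\Re s>2 .
\]

For real $s>2$, we claim that the self-adjoint operator $sH_s$ has the same spectrum as $A^\Ch_{sk}$. Put $a_i=|k_i|\geq1$, and consider the dense subspace $E=x^{sa/2}\E$ of the invariant $L^2$-functions. Each $w=x^{sa/2}u\in E$ is of class $C^2$, and
\[
s^2V_kw=x^{sa/2}A^\Ch_{sk}u-\Delta w
\]
is bounded. Hence $E$ lies in the domain of $sH_s$, and on $E$ this operator is conjugate to $A^\Ch_{sk}$. By Theorem \ref{thm:I}, $E=E_\lambda\oplus(sH_s-\lambda)E^\lambda$ for every real $\lambda$. A $\lambda$-eigenfunction of $sH_s$ which is orthogonal to $E_\lambda$ is therefore orthogonal to $E$, and vanishes. So $E_\lambda$ is the full eigenspace, which proves the claim.

By \eqref{eq:phys}, the bounded holomorphic function $s^{-2N}(f_\tau(s)-f'_\tau(s))$, where $f'_\tau$ belongs to $M'$, vanishes on a set of integers violating the Blaschke condition. It therefore vanishes identically. As this holds for all $\tau\geq1$, the two spectra in the statement agree for all real $s>2$. By Theorem \ref{thm:I}, their heat traces then agree for all $s\in\C$, and so do the spectra.
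\end{proof}

\section{Asymptotics for general actions}

Without polarity, the operators \eqref{eq:A} are not available. Nevertheless, the Jacobi spectrum is still visible to all orders in the heat expansion. The equivariant spectrum of a compact Lie group determines that of each of its circle subgroups, so that we may restrict ourselves to circles.

\begin{theorem}\label{thm:general}
Let $S^1\subset\C$ act effectively and isometrically on $M$. Let $F$ be the union of the fixed components of codimension two, and $\J$ its Jacobi operator. For $q\in S^1$ not a root of unity, write
\[
\tr(q\circ e^{-t\Delta})\sim t^{1-n/2}\sum_{j\geq0}b_j(q)t^j,\qquad\tr e^{-t\J}\sim t^{1-n/2}\sum_{j\geq0}a_j(\J)t^j,\qquad t\to0^+ .
\]
Then the $b_j$ are rational functions of $q$, and $b_j(q)=-a_j(\J)\,q+O(q^2)$ at $q=0$. In particular, the equivariant spectrum determines all heat coefficients of $\J$.
\end{theorem}

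\begin{proof}
Let $\mathcal K=(4\pi t)^{-n/2}e^{-\delta/4t}\sum t^ju_j$ be the formal heat kernel, $\delta$ being the squared distance. By Donnelly \cite{donnelly}, the first expansion is obtained by applying Laplace's method to $\int\mathcal K(m,qm)\,dm$ along each fixed component.

Consider a component with normal weights $n_1,\dots,n_r\geq1$, and adapted Fermi coordinates $(y,z)$. Replace $\delta$, the $u_j$ and the volume density by their Taylor series in the normal variables, treating $z$ and $w=\bar z$ as independent. Laplace's method consists in expanding everything except the quadratic part of the phase, and using the rule
\begin{equation}\label{eq:gauss}
\int z^\alpha w^\beta e^{-\sum c_jz_jw_j/4t}=\delta_{\alpha\beta}\prod_j\pi\,\alpha_j!\,(4t/c_j)^{\alpha_j+1},
\end{equation}
with $c_j=(1-q^{n_j})(1-q^{-n_j})$. This formal integral makes sense for arbitrary $c_j\neq0$. It annihilates total derivatives, and commutes with differentiation in parameters.

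We substitute $q^{n_j}w_j$ for $w_j$. By \eqref{eq:gauss}, this produces a factor $q^{n_1+\dots+n_r}$. The two arguments of $\mathcal K$ become $(y,z_j,q^{n_j}w_j)$ and $(y,q^{n_j}z_j,w_j)$, and $c_j$ becomes $-(1-q^{n_j})^2$. No negative powers of $q$ remain. Each coefficient is therefore $q^{n_1+\dots+n_r}$ times a rational function which is regular at $0$. The components with $r\geq2$ thus contribute $O(q^2)$.

On $F$ one has $r=n_1=1$. The volume density is a series in $zw$, and reduces to that of $F$ at $q=0$. The coefficient of $q$ is consequently $-\int_F\mathcal L(y,y)\,dy$, where
\[
\mathcal L(y,y')=-\int\mathcal K\big((y,z,0),(y',0,w')\big),
\]
the formal integral being taken in $(z,w')$. By invariance, and because $F$ is totally geodesic, the phase here is $\delta_F(y,y')+c(y,y')zw'+O((zw')^2)$, with $c(y,y)=-1$. Hence
\begin{equation}\label{eq:L}
\mathcal L=(4\pi t)^{1-n/2}e^{-\delta_F/4t}\sum_{j\geq0}t^jv_j(y,y'),\qquad v_0(y,y)=1 .
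\end{equation}

Write the Taylor series of $\Delta$ as a sum of terms $w^b\partial_z^cz^a\partial_w^eP(y,\partial_y)$. Invariance implies $a+e=b+c$. Let $P_0$ be the term with $a=b=c=e=0$. Every other term either vanishes at $w=0$ or is a total $z$-derivative. The equation $(\partial_t+\Delta)\mathcal K=0$ therefore yields $(\partial_t+P_0)\mathcal L=0$. For the same reason, $P_0u$ is the coefficient of $z^{-1}w^0$ in $\Delta(u(y)/z)$. By Lemma \ref{lem:jacobi}, $P_0=\J$ in the chosen frame of $NF$. The transport equations show that the heat equation for $\J$ has only one formal solution of the form \eqref{eq:L}. Thus $\mathcal L$ is the formal heat kernel of $\J$.
\end{proof}

\section{Statement of the main result}\label{sec:7}

We first remove the assumption on $\Gamma$. A meridian of $F_i$ is an orbit of the $i$-th circle, and lifts to a closed loop in $T\times\Sigma^\circ$. Since the meridians normally generate the kernel of $\pi_1(M^\circ)\to\pi_1(M)$, the covering in \eqref{eq:cover} extends to a Riemannian covering $\tilde M\to M$ with group $\Gamma$. The action of $T$ lifts to a polar action on $\tilde M$, which commutes with $\Gamma$ and satisfies the assumption of Section \ref{sec:2}.

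On $\tilde M$ we use the pull-backs of the functions $x_i$. All our operators, function spaces and exact sequences are then $\Gamma$-equivariant. For a character $\gamma$ of $\Gamma$, let $\E^\gamma$ be the $\gamma$-isotypic part of $C^\infty(\tilde M)_0$. If $\chi_k|_\Gamma=\gamma$, Lemma \ref{lem:weight} identifies $\E^\gamma$ with $C^\infty(M)_k$. Restricting to $\gamma$-isotypic parts, we thus obtain operators $A_k^{\Ch,\gamma}$ and $D_{I,k}$ for $M$. Theorem \ref{thm:I} holds for them, and so do Theorem \ref{thm:II} and Propositions \ref{prop:jacobi} and \ref{prop:unique}, as long as the weights involved restrict to $\gamma$.

\begin{theorem}\label{thm:main}
Let a torus $T$ act effectively and polarly on a closed, connected Riemannian manifold $M$. Let $\Ch$ be a chamber, and $\gamma$ a character of the finite group $\Gamma$.
\begin{enumerate}
\item For $t>0$, the function $Z(t,k)=\tr e^{-tA_k^{\Ch,\gamma}}$ is entire in $k\in\ft^\ast_\C$. For every weight $k$ with $\chi_k|_\Gamma=\gamma$,
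\begin{equation}\label{eq:main}
Z(t,k)=\tr e^{-t\Delta_k}+\sum_{\emptyset\neq I\subset K}\tr e^{-tD_{I,k}},
\end{equation}
where $K$ is the set of those $i$ for which $\nu_i^\perp$ strictly separates $k$ from $\Ch$.
\item The function $Z$ is determined by the equivariant spectrum. More precisely, let $M'$ be an equivariantly isospectral polar $T$-manifold, let $\Ch'$ be a chamber of $M'$ meeting $\Ch$, and let $\gamma$, $\gamma'$ be restrictions of the same character of $T$. Then $Z=Z'$.
\item Let $M'$ be as in \emph{(2)}, and let $\nu$ generate a circle in $T$, with least period $2\pi$. Then the Jacobi operators of the codimension two fixed point sets of this circle in $M$ and $M'$ are isospectral in every weight $k$ with $\langle k,\nu\rangle=-1$, outside finitely many affine hyperplanes not parallel to $\nu^\perp$.
\end{enumerate}
In particular, if two polar circle actions are equivariantly isospectral, then the Jacobi operators of their fixed point sets are isospectral, and these minimal submanifolds have the same Morse index and the same nullity.
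\end{theorem}

\begin{proof}
For a weight $k$ as in (1), one has $A_k^{\Ch,\gamma}=A_K$. Hence (1) follows from Theorems \ref{thm:I} and \ref{thm:II}.

For (2), let $k_0$ be a weight restricting to $\gamma$ and $\gamma'$, and put $p=|\Gamma||\Gamma'|$. Let $k\in\Ch\cap\Ch'$ be congruent to $k_0$ modulo $p$ times the weight lattice. For $s\equiv1\bmod p$, the weight $sk$ again restricts to $\gamma$ and $\gamma'$. By Proposition \ref{prop:unique}, $Z=Z'$ on the line $\C k$. These lines contain a dense subset of the open cone $\Ch\cap\Ch'$. Since $Z$ and $Z'$ are entire, they coincide.

For (3), we normalize signs so that $-\nu$ is not among the $\nu_j$. Choose $\eta\in\ft^\ast$ with $\langle\eta,\nu\rangle=1$. Let $k$ be a weight with $\langle k,\nu\rangle=-1$, and suppose that $|\langle k,\nu_j\rangle|>2|\langle\eta,\nu_j\rangle|$ for all $\nu_j\neq\nu$ belonging to $M$ or $M'$. As the numbers $\langle k,\nu_j\rangle$ are integers, this excludes only finitely many hyperplanes. Let $\Ch$ and $\Ch'$ be the chambers containing $k+2\eta$, and let $\gamma$, $\gamma'$ be the restrictions of $\chi_k$. Only the wall $\nu^\perp$ can separate $k$ from these chambers. By \eqref{eq:main} and Proposition \ref{prop:jacobi}, the heat trace of the Jacobi operator in weight $k$ equals $Z(t,k)-\tr e^{-t\Delta_k}$, and likewise for $M'$. Now (3) follows from (2).

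If $T$ is a circle, all fixed components have codimension two by Section \ref{sec:2}. All normal sections have weight $-1$, and no weight is excluded. This gives the last assertion.
\end{proof}

\begin{remark}
Let the circle rotate the first factor of $\C\times\R^{d+1}\supset S^{d+2}$. Then $\Spec A_k$ consists of the numbers $(k+j)(k+j+d+1)$, $j\geq0$, with multiplicities $\binom{j+d}{d}$. Removing the spectrum at $k=1$ from the one at $k=-1$ leaves the numbers $j(j+d-1)-d$, with multiplicities $\binom{j+d}{d}-\binom{j+d-2}{d}$, where the second term is absent for $j<2$. This is the spectrum of the Jacobi operator $\Delta_{S^d}-d$ of the fixed sphere, in accordance with \eqref{eq:intro}.
\end{remark}

\begin{remark}\label{rmk:nonlocal}
Theorem \ref{thm:main} cannot be deduced from heat expansions. On $(\R/\ell\Z)\times S^2$, consider the metric $(1-\kappa(y)\psi)\,dy^2+g_{S^2}$. Here $\psi$ is a small rotation invariant function, equal to the squared distance from the north pole near that pole, and vanishing near the south pole. The Jacobi operators of the two fixed circles are $-\partial_y^2-\kappa$ and $-\partial_y^2$. Let $\kappa$ be the sum of two disjoint translates of a small non-negative bump function, and let $\ell$ be large. By locality, the equivariant heat coefficients do not depend on the distance between the bumps. But $-\partial_y^2-\kappa$ has one negative eigenvalue when the bumps are close, and two when they are far apart.
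\end{remark}

\begin{remark}
For a toric K\"ahler manifold, the real locus is a section, $\Gamma$ is trivial, and $F_i$ is the union of the one or two invariant divisors whose facets are normal to $\nu_i$. Dryden, Guillemin and Sena-Dias \cite{dgs} showed that the equivariant spectrum determines the volume of $F_i$. Theorem \ref{thm:main} gives the individual Jacobi eigenvalues of $F_i$ in all weights outside finitely many hyperplanes, for every smooth toric K\"ahler metric. Their question whether the equivariant spectrum always determines the moment polytope is not settled here.
\end{remark}

\end{document}
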